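\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dive}{div}

\newcommand{\nil}{\mathrm{Nil}_3}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\s}{\mathbb{S}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\rmd}{\mathrm{d}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[The Gauss map in the Heisenberg group]{A short proof of Daniel's theorem on\\ the Gauss map in the Heisenberg group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
B. Daniel showed that the simply connected nowhere vertical minimal surfaces of the Heisenberg group $\nil$ correspond, through their Gauss map, to the nowhere antiholomorphic harmonic maps into the hyperbolic plane. We derive both directions of this theorem, and the representation formula, from one first order identity between $1$-forms. Harmonicity then amounts to the fact that $\rmd x_1$ and $\rmd x_2$ are closed.
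\end{abstract}

\maketitle

\section{Introduction}

A simply connected surface of non-zero constant mean curvature (CMC) in $\R^3$ can be rebuilt from its Gauss map, which is harmonic (K. Kenmotsu, \cite{kenmotsu}). The same is true of spacelike CMC surfaces in Minkowski space $\LL^3$ (K. Akutagawa and S. Nishikawa, \cite{akni}). B. Daniel found a counterpart for minimal surfaces in the Heisenberg group $\nil$ (\cite[theorem 3.6, corollary 3.7 and theorem 4.1]{daniel}). If such a surface is transverse to the fibers, its left-invariant Gauss map is harmonic into the hyperbolic plane $\h^2$. In the other direction, a nowhere antiholomorphic harmonic map into $\h^2$ produces a minimal surface by explicit quadratures.

Several proofs are known. Daniel writes the minimal surface equation with the Levi-Civita connection, extracts a formula for the derivative of the Gauss map and differentiates it again; for the converse he checks two integrability conditions and minimality by further computations. This method was extended to other spaces in \cite{dfm} and \cite{mmpr}. J. Dorfmeister, J. Inoguchi and S. Kobayashi use spinors and a family of flat connections (\cite{dik}), and C. Figueroa computes the tension field of the Gauss map of a graph (\cite{figueroa2}). The shortest proof of harmonicity that we know is a recent one by J. M. Manzano (\cite[section 2]{manzano}). It passes to the dual CMC surface in $\LL^3$ constructed by H. Lee (\cite{lee}), uses that this duality is conformal, identifies the two Gauss maps, and then quotes the harmonicity theorem in $\LL^3$. It requires the surface to be nowhere vertical, and a converse along the same lines would call on \cite{akni} as well.

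Here we obtain the whole theorem directly. Let $\omega$ be the differential of a conformal immersion and $N$ its unit normal, both read in the left-invariant frame. A look at one $2\times2$ matrix shows that the immersion is minimal if and only if
\begin{equation} \label{main}
N_3^2\,\omega=*\rmd N-N\times\rmd N.
\end{equation}
Where $N_3\neq0$, the first two components of \eqref{main} are
$$\rmd\left(x_1-\frac{N_2}{N_3}\right)=\frac{*\rmd N_1}{N_3^2},\qquad
\rmd\left(x_2+\frac{N_1}{N_3}\right)=\frac{*\rmd N_2}{N_3^2}.$$
So the right-hand sides are closed, and this is the harmonic map equation in divergence form (theorem \ref{harmonic}). For the converse we take \eqref{main} as the definition of $\omega$. The same matrix then gives both the remaining integrability condition and minimality (theorem \ref{representation}).

The argument involves no connection coefficients, no spinors and no auxiliary surface, and no second derivative of the stereographic Gauss map is ever computed. Apart from Poincar\'e's lemma and the usual models of $\s^2$ and $\h^2$, it relies on two textbook facts. First, the mean curvature of a surface is $-\frac12$ times the divergence of any unit extension of its normal. Second, a map into a spacelike surface of $\LL^3$ is harmonic exactly when its Laplacian is normal to that surface. The earlier sources of the ingredients are given in section \ref{final}.

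All maps are smooth. We write $\bar\C=\C\cup\{\infty\}$, and $\h^2$ stands for the disk $\{|w|<1\}$ with the metric $4|\rmd w|^2/(1-|w|^2)^2$.

\section{The Heisenberg group $\nil$}

As in \cite{daniel}, $\nil$ is $\R^3$ with the metric $\theta_1^2+\theta_2^2+\theta_3^2$, where
$$\theta_1=\rmd x_1,\qquad\theta_2=\rmd x_2,\qquad
\theta_3=\rmd x_3+\tfrac12(x_2\rmd x_1-x_1\rmd x_2).$$
The dual frame, which is orthonormal and left-invariant, is
$$E_1=\partial_{x_1}-\tfrac12x_2\partial_{x_3},\qquad
E_2=\partial_{x_2}+\tfrac12x_1\partial_{x_3},\qquad E_3=\partial_{x_3}.$$
Tangent vectors are identified with their coordinates in this frame. A surface is \emph{nowhere vertical} if it is transverse to $E_3$.

We only need two properties of this space:
\begin{equation} \label{structure}
\rmd\theta_1=\rmd\theta_2=0,\qquad\rmd\theta_3=-\theta_1\wedge\theta_2,
\end{equation}
\begin{equation} \label{divergence}
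\dive E_1=\dive E_2=\dive E_3=0.
\end{equation}
The second one holds because the volume form is $\rmd x_1\wedge\rmd x_2\wedge\rmd x_3$, so that the divergence is the Euclidean one.

\section{The Gauss map}

Let $\Sigma$ be a connected Riemann surface, with complex structure $J$ and local coordinate $z=u+iv$. For a $1$-form $\alpha$ we put $*\alpha=-\alpha\circ J$. Thus $(*\alpha)(\partial_z)=-i\alpha(\partial_z)$, and $\rmd{*\rmd f}=\Delta f\,\rmd u\wedge\rmd v$ with $\Delta f=f_{uu}+f_{vv}$. The symbols $\langle\,,\rangle$ and $\times$ refer to Euclidean $\R^3$, and are extended complex bilinearly.

\begin{defn}
Let $N:\Sigma\to\s^2$ be a map. An $\R^3$-valued $1$-form $\omega$ on $\Sigma$ is \emph{adapted to $N$} if it vanishes at no point and
$$\langle N,\omega\rangle=0,\qquad\omega\circ J=N\times\omega.$$
\end{defn}

In other words, $\omega$ maps each tangent plane onto $N^\perp$ by an orientation-preserving similarity. Hence a map $X:\Sigma\to\nil$ is a conformal immersion with unit normal $N$ (in the direction of $X_u\times X_v$) if and only if the form $\omega=X^*(\theta_1,\theta_2,\theta_3)$ is adapted to $N$. Its \emph{Gauss map} is then the map $g:\Sigma\to\bar\C$ given by
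\begin{equation} \label{stereo}
N=\frac{(2\re g,\ 2\im g,\ 1-|g|^2)}{1+|g|^2}.
\end{equation}

\begin{thm}[Daniel] \label{harmonic}
The Gauss map of any conformal minimal immersion $X:\Sigma\to\nil$ is a solution of
\begin{equation} \label{eqg}
(1-|g|^2)g_{z\bar z}+2\bar gg_zg_{\bar z}=0.
\end{equation}
Near a point where $g=\infty$, the equation is understood for $1/g$.
\end{thm}

\begin{cor}[Daniel] \label{corharmonic}
If moreover $X$ is nowhere vertical, with $N_3>0$, then $g$ is a harmonic map into $\h^2$, and it is nowhere antiholomorphic, that is, $g_z$ has no zero.
\end{cor}

We prepare the proof with a few facts about an arbitrary map $N:\Sigma\to\s^2$, with $g$ defined by \eqref{stereo}. Set
$$\kappa=*\rmd N-N\times\rmd N.$$
This form takes values in $N^\perp$, and $\kappa\circ J=\rmd N+N\times{*\rmd N}=N\times\kappa$. So it is adapted to $N$ wherever it does not vanish.

Stereographic projection is conformal and preserves orientation, so the partial derivatives of \eqref{stereo} satisfy $N\times N_g=iN_g$ and $N\times N_{\bar g}=-iN_{\bar g}$. As $N_z=g_zN_g+\bar g_zN_{\bar g}$, we have, where $g\neq\infty$,
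\begin{equation} \label{kappag}
\kappa(\partial_z)=-2ig_zN_g=\frac{-2ig_z}{(1+|g|^2)^2}\left(1-\bar g^2,\ -i(1+\bar g^2),\ -2\bar g\right).
\end{equation}
In particular, $\kappa$ and $g_z$ have the same zeros there.

\begin{lemma} \label{matrix}
Let $\omega$ be adapted to $N$, and let $\rmd A$ be the area form of the metric $|\omega|^2$. Then $\omega_1\wedge\omega_2=N_3\,\rmd A$ and
$$\kappa=s\,\omega-t\,N\times\omega,$$
where $s\,\rmd A=-\langle N,\rmd\omega\rangle$ and $t$ is the trace of $\rmd N\circ\omega^{-1}:N^\perp\to N^\perp$.
\end{lemma}

\begin{proof}
Take any unit tangent vector $e_1$, and put $e_2=Je_1$ and $\varepsilon_j=\omega(e_j)$. The basis $(\varepsilon_1,\varepsilon_2,N)$ is orthonormal and positive. The third coordinate of $\varepsilon_1\times\varepsilon_2=N$ gives $\omega_1\wedge\omega_2=N_3\,\rmd A$. Now write
$$\rmd N(e_1)=a\varepsilon_1+b\varepsilon_2,\qquad\rmd N(e_2)=c\varepsilon_1+d\varepsilon_2.$$
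Then
$$\kappa(e_1)=-\rmd N(e_2)-N\times\rmd N(e_1)=(b-c)\,\varepsilon_1-(a+d)\,N\times\varepsilon_1.$$
Here $a+d=t$. The exterior derivative of $\langle N,\omega\rangle=0$, evaluated on $(e_1,e_2)$, is $b-c+\langle N,\rmd\omega(e_1,e_2)\rangle=0$, so $b-c=s$.
\end{proof}

\begin{prop} \label{identity}
Let $X:\Sigma\to\nil$ be a conformal immersion with normal $N$ and mean curvature $H$, and let $\omega=X^*(\theta_1,\theta_2,\theta_3)$. Then
$$\kappa=N_3^2\,\omega+2H\,N\times\omega.$$
Consequently, $X$ is minimal if and only if \eqref{main} holds.
\end{prop}

\begin{proof}
We apply lemma \ref{matrix}. By \eqref{structure}, $-\langle N,\rmd\omega\rangle=N_3\,\omega_1\wedge\omega_2=N_3^2\,\rmd A$, so $s=N_3^2$. Next, extend $N$ locally to a unit vector field $\sum N_jE_j$ of $\nil$. By \eqref{divergence}, its divergence $-2H$ equals $\sum E_j(N_j)$, which is the trace of the differential of $(N_1,N_2,N_3)$, seen as an endomorphism of $\R^3$. This endomorphism has its image in $N^\perp$, and it restricts to $\rmd N\circ\omega^{-1}$ on $N^\perp$. Hence $t=-2H$.
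\end{proof}

\begin{lemma} \label{closed}
Let $N:\Sigma\to\s^2$ be a map such that $N_3$ has no zero, and let $\omega=\kappa/N_3^2$. Then $g$ solves \eqref{eqg} if and only if $\omega_1$ and $\omega_2$ are closed.
\end{lemma}

\begin{proof}
Equation \eqref{eqg} is the harmonic map equation for the metric $4|\rmd g|^2/(1-|g|^2)^2$ on $\bar\C\setminus\{|g|=1\}$; this metric has the same expression in the chart $1/g$. The standard isometry onto the hyperboloid $n_1^2+n_2^2-n_3^2=-1$ of $\LL^3$ is
$$n=\frac{(2\re g,\ 2\im g,\ 1+|g|^2)}{1-|g|^2}=\frac{(N_1,N_2,1)}{N_3}.$$
So \eqref{eqg} says that $\Delta n$ is normal to the hyperboloid, i.e., proportional to $n$. Since $n_3\neq0$, this means that $n_3\Delta n_j-n_j\Delta n_3=0$ for $j=1,2$, or again that the two forms
$$n_3\,{*\rmd n_j}-n_j\,{*\rmd n_3}=n_3^2\,{*\rmd}\left(\frac{n_j}{n_3}\right)=\frac{*\rmd N_j}{N_3^2}$$
are closed. They differ from $\omega_1$ and $\omega_2$ by exact forms, since by the definition of $\kappa$
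\begin{equation} \label{horizontal}
\omega_1=\frac{*\rmd N_1}{N_3^2}+\rmd\left(\frac{N_2}{N_3}\right),\qquad
\omega_2=\frac{*\rmd N_2}{N_3^2}-\rmd\left(\frac{N_1}{N_3}\right).
\end{equation}
This proves the lemma.
\end{proof}

\begin{proof}[Proof of theorem \ref{harmonic} and corollary \ref{corharmonic}]
By proposition \ref{identity}, $\kappa=N_3^2\,\omega$. On the open set where $N_3\neq0$, the first two components of $\kappa/N_3^2$ are therefore the closed forms $\rmd x_1$ and $\rmd x_2$, and lemma \ref{closed} gives \eqref{eqg}. At a point where $N_3=0$ we have $|g|=1$ and $\kappa=0$, hence $g_z=0$, and both terms of \eqref{eqg} vanish.

If $N_3>0$ everywhere, then $|g|<1$, so $g$ is harmonic into $\h^2$. Also $\kappa=N_3^2\,\omega$ has no zero, so neither has $g_z$.
\end{proof}

\section{Minimal immersions with prescribed Gauss map}

We write $X=(F,h)$ with $F=x_1+ix_2$ and $h=x_3$.

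\begin{thm}[Daniel] \label{representation}
Suppose that $\Sigma$ is simply connected, and fix $z_0\in\Sigma$ and $(F_0,h_0)\in\C\times\R$. Every nowhere antiholomorphic harmonic map $g:\Sigma\to\h^2$ is the Gauss map of exactly one conformal minimal immersion $X=(F,h):\Sigma\to\nil$ with $X(z_0)=(F_0,h_0)$. This immersion is given by
$$F_z=\frac{-4ig_z}{(1-|g|^2)^2},\qquad
F_{\bar z}=\frac{-4ig^2\bar g_{\bar z}}{(1-|g|^2)^2},$$
$$h_z=\frac{4i\bar gg_z}{(1-|g|^2)^2}-\frac i4(\bar FF_z-F\bar F_z).$$
\end{thm}

\begin{proof}
Define $N$ by \eqref{stereo}; then $N_3>0$. Set $\omega=\kappa/N_3^2$. Since $g_z$ has no zero, $\omega$ is adapted to $N$. By proposition \ref{identity}, a map $X$ is a conformal minimal immersion with Gauss map $g$ if and only if $X^*(\theta_1,\theta_2,\theta_3)=\omega$, that is,
\begin{equation} \label{system}
\rmd x_1=\omega_1,\qquad\rmd x_2=\omega_2,\qquad
\rmd x_3=\omega_3-\tfrac12(x_2\rmd x_1-x_1\rmd x_2).
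\end{equation}
So we must show that \eqref{system} has exactly one solution with the given value at $z_0$.

By lemma \ref{closed}, $\omega_1$ and $\omega_2$ are closed, and this determines $x_1$ and $x_2$. Comparing $\kappa=N_3^2\,\omega$ with lemma \ref{matrix}, we find $s=N_3^2$, so that
$$-N_3\,\rmd\omega_3=-\langle N,\rmd\omega\rangle=N_3^2\,\rmd A=N_3\,\omega_1\wedge\omega_2.$$
Hence $\rmd\omega_3+\rmd x_1\wedge\rmd x_2=0$. This says that the last right-hand side in \eqref{system} is closed, and $x_3$ is determined in turn.

Finally, \eqref{kappag} gives
\begin{equation} \label{omegag}
\omega(\partial_z)=\frac{-2ig_z}{(1-|g|^2)^2}\left(1-\bar g^2,\ -i(1+\bar g^2),\ -2\bar g\right).
\end{equation}
The formulas of the theorem are \eqref{system} evaluated on $\partial_z$: we have $F_z=(\omega_1+i\omega_2)(\partial_z)$, the function $F_{\bar z}$ is the conjugate of $(\omega_1-i\omega_2)(\partial_z)$, and $\frac12(x_2\rmd x_1-x_1\rmd x_2)=\frac i4(\bar F\rmd F-F\rmd\bar F)$.
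\end{proof}

\begin{rem}
By \eqref{omegag}, the induced metric is
$$2|\omega(\partial_z)|^2|\rmd z|^2=16\frac{(1+|g|^2)^2}{(1-|g|^2)^4}|g_z|^2|\rmd z|^2.$$
This formula and the statements above are what is needed, on the side of $\nil$, for the applications to complete surfaces in \cite[section 7]{daniel}. Those applications rest otherwise on known results about CMC surfaces in $\LL^3$, and we do not revisit them.
\end{rem}

\begin{rem}
The proof also covers surfaces with vertical points. Let $g:\Sigma\to\bar\C$ solve \eqref{eqg}, with $\Sigma$ simply connected. Suppose that $\{N_3\neq0\}$ is dense and that $\kappa/N_3^2$ extends to a smooth form $\omega$ without zeros. By continuity, $\omega$ is adapted to $N$ and the relations $\rmd\omega_1=\rmd\omega_2=0$ and $\rmd\omega_3=-\omega_1\wedge\omega_2$ hold on all of $\Sigma$. So \eqref{system} again yields a conformal minimal immersion with Gauss map $g$ (compare \cite[remark 4.2]{daniel}).
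\end{rem}

\section{Final remark} \label{final}

The theorems proved here are Daniel's, and several ingredients of the proof have appeared before.
\begin{itemize}
\item In $\R^3$ one has $\rmd\omega=0$, and lemma \ref{matrix} becomes Kenmotsu's formula (\cite{kenmotsu}). A coordinate-free version of that formula, using the Hodge star, can be found in M. Kokubu's paper \cite{kokubu}.
\item Written in terms of $g$, identity \eqref{main} is the relation $g_z=\frac i4(1-|g|^2)^2F_z$ of \cite{daniel}. Likewise, proposition \ref{identity} is a vector form of the relation between the immersion and the $H$-potential in \cite{mmpr}; see also \cite{dfm}. The equality $t=-2H$ is implicit in \cite{figueroa1}.
\item The divergence form of the harmonic map equation is the classical conservation law attached to the isometries of the target (see \cite{helein}). The map $n$ of lemma \ref{closed} is, up to a quarter turn, the Gauss map of Lee's dual surface, which is the map used in \cite{manzano}.
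\end{itemize}
What we add is the way these fit together. The factor $N_3^2$ comes from differentiating $\langle N,\omega\rangle=0$. With this factor, the horizontal components \eqref{horizontal} of Kenmotsu's form are the hyperbolic conservation laws, up to exact forms. And lemma \ref{matrix} applies before any immersion is known to exist, so the converse needs no new computation.

\end{document}
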